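\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcK}{\mathcal{K}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Triangulating projective space with no short noncontractible cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many vertices does it take to triangulate $\RP^n$ so that every noncontractible cycle has at least $s$ edges? For each fixed $s\ge4$, the known bounds were $\exp(\Omega(\sqrt n))$ and $\exp(O(n))$. We show that the answer is subexponential for every fixed $s$, and that the exponent of $n$ nevertheless tends to $1$ as $s$ grows. More precisely, the logarithm of the answer is $O_s(n^{1-1/(s-1)}\log n)$ and $\Omega(n^{1-1/\lfloor\log_2(s+1)\rfloor})$. As an application, we construct triangle-free topologically $t$-chromatic graphs on $\exp(O(t^{2/3}\log t))$ vertices, and we improve the known lower bound on the order of such graphs for every odd girth.
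\end{abstract}

\maketitle

\section{Introduction}

Graphs and simplicial complexes in this paper are finite, and logarithms are natural unless a base is shown. The \emph{systole} of a simplicial complex is the least number of edges in a noncontractible closed edge path. The \emph{odd girth} of a graph is the length of its shortest odd cycle. A subscript on $O$ lists the parameters on which the implied constant depends.

Gromov's systolic inequality \cite{Gro} says that a Riemannian metric on $\RP^n$, or on any essential manifold, must have large volume if it has no short noncontractible loop. Avvakumov, Balitskiy, Hubard and Karasev \cite{ABHK} asked the corresponding question with the number of vertices in place of the volume. For $n\ge2$ and $s\ge3$, let $f(n,s)$ be the least number of vertices in a triangulation of $\RP^n$ with systole at least $s$. They proved that
\begin{equation}\label{e:known}
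\binom{n+\lfloor s/2\rfloor}{n}\le f(n,s)\le s^n .
\end{equation}
For fixed $n$, this gives the order of growth in $s$. For fixed $s$, the lower bound is polynomial in $n$ and the upper bound is exponential.

Every simplicial complex has systole at least $3$, so the case $s=3$ is the classical problem of the smallest triangulation of $\RP^n$. Adiprasito, Avvakumov and Karasev \cite{AAK} constructed a triangulation on $\exp(O(\sqrt n\log n))$ vertices. Recently Frick, Hosseini, Myzelev, Narnapatti and Vasileuski \cite{FHMNV} proved that $\exp(\Omega(\sqrt n))$ vertices are necessary. Thus $\log f(n,3)=n^{1/2+o(1)}$.

For fixed $s\ge4$, the best bounds we know of are this lower bound and the upper bound in \eqref{e:known}. They leave open whether some constant systole forces exponentially many vertices. They also leave open whether the exponent stays at $1/2$ for every constant systole. We show that neither happens. The first result is a construction.

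\begin{thm}\label{t:upper}
For all $s\ge3$ and $n\ge2$,
\[
\log f(n,s)=O_s\big(n^{1-1/(s-1)}\log n\big).
\]
\end{thm}

For the lower bound, let $\lambda\colon[1,\infty)\to\RR$ be the function with $\lambda(2^k)=k$ for integers $k\ge0$ that is linear between consecutive powers of two.

\begin{thm}\label{t:lower}
There is an absolute constant $c>0$ such that, for all even $s\ge4$ and all $n\ge2$,
\[
\log f(n,s)\ge\log f(n,s-1)\ge c\,n^{1-1/\lambda(s)}.
\]
Moreover, $\log f(n,4)\ge c\sqrt{n\log n}$.
\end{thm}

For systole $5$, $7$ and $15$ the exponents are $3/5$, $2/3$ and $3/4$. For systole $3$ we recover the bound of \cite{FHMNV}. The two theorems do not determine the exponent for any fixed $s\ge4$. Together with \eqref{e:known}, however, they immediately determine when the exponent is $1$.

\begin{cor}\label{c:threshold}
Let $3\le s(n)\le n$. Then $\log f(n,s(n))=n^{1+o(1)}$ if and only if $s(n)\to\infty$.
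\end{cor}

The same question arises in graph coloring. By a theorem of Erd\H{o}s \cite{Erd}, there are $t$-chromatic graphs of any fixed odd girth whose order is polynomial in $t$. One can ask how large such a graph must be if its chromatic number is certified by the topological method of Lov\'asz \cite{Lov}. Let $m(t,g)$ be the least order of a topologically $t$-chromatic graph of odd girth at least $g$; the definition is recalled in Section~\ref{s:graphs}. Mycielski's construction and its generalizations give upper bounds that are exponential in $t$ (see \cite{ST}), and we know of no smaller earlier examples. It was shown in \cite{FHMNV} that triangle-free examples need $\exp(\Omega(\sqrt t))$ vertices. We improve both bounds.

\begin{thm}\label{t:graphs}
There is an absolute constant $c>0$ such that, for all odd $g\ge5$ and all $t\ge4$,
\[
c\,t^{1-1/\lambda(g-1)}\le\log m(t,g)=O_g\big(t^{1-1/(g-2)}\log t\big).
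\]
In the triangle-free case, $c\sqrt{t\log t}\le\log m(t,5)=O(t^{2/3}\log t)$.
\end{thm}

One step in our lower bounds parallels an idea of Fox, Himwich and Mani \cite[Lemma 3.3]{FHM}. In a graph of large odd girth, they grow the successive neighborhoods of a vertex and measure them by degree sums. These neighborhoods are independent sets, and they cannot all grow quickly, so one of them expands poorly. In the double cover of a triangulation of large systole, a ball of small radius is likewise disjoint from its antipodal image. We show that, for \emph{every} symmetric weighting of the edges, some step in the growth of such balls is slow on an entropy scale. We then show that topology supplies a weighting for which every step is fast.

That weighting is found by Morse theory. Bounding Morse indices by the trace of a Hessian is the method of \cite{FHMNV}, and it is related to Sha's theorem on $p$-convex domains \cite{Sha}. Here we apply it to a space of probability measures on the complex. We combine it with a projection argument in the style of Stam's inequality for Fisher information \cite{Sta}. The use of an entropy budget to control correlations is familiar from stochastic localization \cite{Eld} and correlation rounding \cite{RT}. The construction for Theorem~\ref{t:upper} extends the idea in \cite{AAK} of splitting the coordinates into groups and describing only one group in detail.

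\medskip
\noindent{\bf Organization.} Section~\ref{s:tools} contains the two statements about weightings. In Section~\ref{s:systole} we deduce Theorem~\ref{t:lower} from them, and then give the construction for Theorem~\ref{t:upper}, which can be read independently. Section~\ref{s:graphs} transfers both bounds to graphs. Section~\ref{s:conclude} discusses the remaining gap.

\section{Growing Neighborhoods along a Random Walk}\label{s:tools}

A \emph{symmetric complex} is a nonempty simplicial complex $X$ with a simplicial involution $v\mapsto-v$ such that no face contains both $v$ and $-v$. We write $V$ for its vertex set, $N=|V|$, and $|X|$ for its geometric realization. The ball $B(v,t)$ consists of the vertices at distance at most $t$ from $v$ in the graph of $X$. The \emph{antipodal distance} of $X$ is the least distance between a vertex $v$ and $-v$. Maps between spaces are continuous, and a map is \emph{equivariant} if it commutes with the involutions. Spheres carry the antipodal involution.

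We write $H$ for entropy and $I$ for mutual information, and use their basic properties \cite{CT}.

\subsection{Every weighting has a slow step}

\begin{defn}
A \emph{weighting} of $X$ is the law of a pair $(J,J')$ of random vertices that are always equal or adjacent, such that $(J,J')$, $(J',J)$ and $(-J,-J')$ have the same distribution. Given a weighting, let $q$ be the law of $J$. Let $J_0,J_1,\ldots$ be the stationary Markov chain in which each $(J_t,J_{t+1})$ is distributed as $(J,J')$, and put
\[
a_t=I(J_0;J_t).
\]
\end{defn}

We have $a_0=H(J)\le\log N$. One should think of $e^{-a_t}$ as the weight of the set that the walk reaches in $t$ steps. Indeed, given $J_0=v$, the vertex $J_t$ lies in $B(v,t)$. The relative entropy of its conditional law with respect to $q$ is therefore at least $\log(1/q(B(v,t)))$. Averaging over $v$ gives
\begin{equation}\label{e:ball}
a_t\ge\min_{v}\log\frac1{q(B(v,t))}.
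\end{equation}
The following lemma is analogous to \cite[Lemma 3.3]{FHM}.

\begin{lemma}\label{l:slow}
Let $r\ge1$, let $X$ be a symmetric complex with antipodal distance larger than $2r$, and put
\[
\rho=\left(\frac{\log2}{\log N}\right)^{1/\lambda(r+1)}.
\]
For every weighting of $X$ there are $t,t'\ge0$ with $t+t'+1\le r$ such that
\[
a_{t+t'+1}\ge\rho\sqrt{a_ta_{t'}}>0.
\]
\end{lemma}

\begin{proof}
For $t\le r$, the balls $B(v,t)$ and $B(-v,t)$ are disjoint and have the same weight. So \eqref{e:ball} gives $a_t\ge\log2$ for all $t\le r$.

Suppose that $a_{t+t'+1}<\rho\sqrt{a_ta_{t'}}$ whenever $t+t'+1\le r$. We claim that $a_u\le\rho^{\lambda(u+1)}\log N$ for $0\le u\le r$, with strict inequality if $u\ge1$. This holds for $u=0$. For $u\ge1$, define $t$ and $t'$ by $t+1=\lfloor(u+1)/2\rfloor$ and $t'+1=\lceil(u+1)/2\rceil$, so that $t+t'+1=u$. Since $\lambda(2x)=1+\lambda(x)$, and since $\lambda$ is linear between consecutive integers,
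\[
\lambda(u+1)=1+\frac{\lambda(t+1)+\lambda(t'+1)}2 .
\]
The claim follows by induction. For $u=r$ it gives $a_r<\log2$, a contradiction.
\end{proof}

\subsection{A weighting with no slow step}

A \emph{channel} is a stochastic matrix with rows and columns indexed by $V$. We say that $U,U'$ are \emph{obtained from $J,J'$ through channels $K,K'$} if, given $J,J'$ and any variables used to generate them, $U$ and $U'$ are independent with laws $K(J,\cdot)$ and $K'(J',\cdot)$.

\begin{prop}\label{p:fast}
Let $n\ge2$, and let $X$ be a symmetric complex with no equivariant map $|X|\to S^{n-1}$. Put $\tau=10(\log N)/n$. Then $X$ has a weighting with the following properties.
\begin{enumerate}
\item[(a)] For all $\phi,\psi\colon V\to\RR$,
\[
|\Cov(\phi(J),\psi(J'))|\le\tau\sqrt{\EE\phi(J)^2\,\EE\psi(J')^2}.
\]
\item[(b)] If $U,U'$ are obtained from $J,J'$ through any two channels, then
\[
I(U;U')\le2\tau\sqrt{I(U;J)\,I(U';J')}.
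\]
\end{enumerate}
\end{prop}

The proof needs two lemmas. The first is a standard consequence of Morse theory.

\begin{lemma}\label{l:morse}
Let $\mcU$ be an open subset of a finite-dimensional real affine space, invariant under an affine involution that has no fixed point in $\mcU$. Let $F\colon\mcU\to\RR$ be smooth and invariant, and suppose that all the sets $\{F\ge b\}$ are compact. Suppose that at each critical point the Hessian of $F$ is negative definite on a subspace of codimension at most $n-1$. Then every compact invariant subset of $\mcU$ has an equivariant map to $S^{n-1}$.
\end{lemma}

\begin{proof}
Choose a regular value $b$ such that $Y=\{F\ge b\}$ contains the given set. The quotient $\overline Y$ of $Y$ by the involution is a compact manifold with boundary. Perturb $F$ on $\overline Y$ to a Morse function $\widetilde F$, by a $C^2$-small change supported away from the boundary. The condition on the Hessian is open, and the critical points of $\widetilde F$ are close to those of $F$. Hence every critical point of $-\widetilde F$ has index at most $n-1$.

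By \cite[Theorem 3.5]{Mil}, $\overline Y$ is homotopy equivalent to a CW complex of dimension at most $n-1$. By cellular approximation, the map $\overline Y\to\RP^\infty$ classifying the double cover $Y\to\overline Y$ is homotopic to a map into $\RP^{n-1}$. This map lifts to an equivariant map $Y\to S^{n-1}$.
\end{proof}

For the second lemma, let $\Omega$ be a finite set, and for each $\omega\in\Omega$ let $p_\omega$ be a strictly positive probability vector on $V$. For a probability vector $\nu$ on $\Omega$, choose $W$ with law $\nu$. Given $W$, choose $J$ and $J'$ independently with law $p_W$. Put
\[
q=\sum_\omega\nu_\omega p_\omega,\qquad D=\diag(q),\qquad
\Sigma=\sum_\omega\nu_\omega p_\omega p_\omega^T-qq^T.
\]
The matrix $\Sigma$ is positive semidefinite, and $\Cov(\phi(J),\psi(J'))=\phi^T\Sigma\psi$. If $\Sigma\preceq\tau D$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:cov}
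|\Cov(\phi(J),\psi(J'))|\le\tau\sqrt{\EE\phi(J)^2\,\EE\psi(J')^2}.
\end{equation}

\begin{lemma}\label{l:concave}
Fix $\tau,\alpha>0$ and channels $K,K'$ with positive entries. Let $U,U'$ be obtained from $J,J'$ through $K,K'$, and put
\[
\Phi(\nu)=\tau\big(\alpha I(U;W)+\alpha^{-1}I(U';W)\big)-I(U;U').
\]
The Hessian of $\Phi$ is negative semidefinite at every strictly positive $\nu$ with $\Sigma\preceq\tau D$.
\end{lemma}

\begin{proof}
We differentiate twice along a line $\nu+y\eta$ at $y=0$, where $\sum_\omega\eta_\omega=0$. Put $\xi=\eta_W/\nu_W$, so that $\EE\xi=0$, and write $\|\cdot\|$ for the $L^2$ norm of a random variable. If $Z$ is one of $U$, $U'$ and $(U,U')$, then the law of $Z$ is linear in $\nu$, and so $H(Z)''=-\|\EE[\xi\mid Z]\|^2$. Let
\[
u=\EE[\xi\mid U],\qquad u'=\EE[\xi\mid U'],\qquad w=\EE[\xi\mid U,U'].
\]
Since $H(U\mid W)$ and $H(U'\mid W)$ are linear in $\nu$,
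\begin{equation}\label{e:phi}
\Phi''=-\tau\big(\alpha\|u\|^2+\alpha^{-1}\|u'\|^2\big)+\|u\|^2+\|u'\|^2-\|w\|^2.
\end{equation}
We have $\EE[wu]=\|u\|^2$ and $\EE[wu']=\|u'\|^2$. Expanding $\|w-u-u'\|^2\ge0$ therefore gives
\[
\|u\|^2+\|u'\|^2-\|w\|^2\le2\EE[uu'].
\]
Put $\phi(J)=\EE[u\mid J]$ and $\psi(J')=\EE[u'\mid J']$. These have mean zero, and $\EE[uu']=\Cov(\phi(J),\psi(J'))$. By \eqref{e:cov} and Jensen's inequality,
\[
2\EE[uu']\le2\tau\|u\|\|u'\|\le\tau\big(\alpha\|u\|^2+\alpha^{-1}\|u'\|^2\big).
\]
Substituting in \eqref{e:phi} gives $\Phi''\le0$.
\end{proof}

We now consider the measures $\nu$ on $X$ that approximately satisfy the inequalities of Proposition~\ref{p:fast}. This set contains a copy of $|X|$, made of measures that are almost point masses. Unless it also contains a symmetric measure, Lemma~\ref{l:morse} will map it to $S^{n-1}$.

\begin{proof}[Proof of Proposition~\ref{p:fast}]
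Put $m=(n-1)/2$. Since $N\ge2$ and $n\ge2$, we have $(\log N+1)/m\le\tau$. Fix $\kappa\in(0,1)$ and a finite set $\mcK$ of triples $(K,K',\alpha)$ as in Lemma~\ref{l:concave}. Enlarge $\mcK$ so that it is closed under replacing $K(v,\cdot)$ and $K'(v,\cdot)$ by $K(-v,\cdot)$ and $K'(-v,\cdot)$. Write $\Phi_k$ for the function associated with $k\in\mcK$.

\smallskip
\noindent\emph{Step 1: the set of measures.}
Regard the points of $|X|$ as probability vectors on $V$. Let $\Omega\subset|X|$ be the vertex set of an iterated barycentric subdivision of $X$, to be chosen below. For $\omega\in\Omega$, put $p_\omega=(1-\kappa)\omega+\kappa\pi$, where $\pi$ is uniform on $V$. For a strictly positive probability vector $\nu$ on $\Omega$ and a real number $\theta$, define
\[
M=\theta D-\Sigma,\qquad A=H(q)+1-m\theta.
\]
Let $\mcU$ be the set of pairs $(\nu,\theta)$ for which $M$ is positive definite, $A>0$, and $\Phi_k+\kappa>0$ for all $k\in\mcK$. On $\mcU$ we have $0<\theta<\tau$, and hence $\Sigma\preceq\tau D$. The involution of $X$ permutes $\Omega$, and so acts on the pairs $(\nu,\theta)$, fixing $\theta$. This action preserves $\mcU$.

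Each $x\in|X|$ has barycentric coordinates $\nu_x$ with respect to the subdivision. As the mesh tends to zero, the vectors $p_\omega$ with $\omega$ in the support of $\nu_x$ become uniformly close to each other, while all entries of $q$ remain at least $\kappa/N$. We may therefore choose the subdivision so that every $\nu_x$ satisfies
\[
\Sigma\prec\frac{D}{2m}\qquad\text{and}\qquad I(J;J')<\kappa.
\]
By compactness, these inequalities still hold after we mix each $\nu_x$ with the same sufficiently small positive amount of the uniform measure on $\Omega$. Call the result $\nu_x'$. Since $I(U;U')\le I(J;J')$, the pair $(\nu_x',1/(2m))$ lies in $\mcU$. This defines an equivariant map $|X|\to\mcU$.

\smallskip
\noindent\emph{Step 2: the Morse function.}
On $\mcU$ define the smooth invariant function
\[
F=\log\det M+\log A+\sum_{k\in\mcK}\log(\Phi_k+\kappa)+\sum_{\omega\in\Omega}\log\nu_\omega.
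\]
The set $\mcU$ is bounded, and each term of $F$ is bounded above. Along any sequence converging to a boundary point of $\mcU$, at least one term tends to $-\infty$. So the sets $\{F\ge b\}$ are compact.

Consider a critical point of $F$, and put $R=D^{1/2}M^{-1}D^{1/2}$. The matrix $R$ is positive definite, and the equation $\partial F/\partial\theta=0$ says that
\begin{equation}\label{e:trace}
\tr R=m/A.
\end{equation}
We differentiate twice in a direction that fixes $\theta$ and changes $\nu$ by $\eta\ne0$. Put $\dot q=\sum_\omega\eta_\omega p_\omega$ and $z=D^{-1/2}\dot q$. Then $M''=2\dot q\dot q^T$ and $A''=-z^Tz$, so
\[
(\log\det M)''=\tr(M^{-1}M'')-\tr\big((M^{-1/2}M'M^{-1/2})^2\big)\le2z^TRz,
\qquad(\log A)''\le-\frac{z^Tz}A.
\]
By Lemma~\ref{l:concave}, each $\log(\Phi_k+\kappa)$ has nonpositive second derivative. The last sum in $F$ has negative second derivative. Hence
\[
F''<2z^TRz-\frac{z^Tz}{A}.
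\]
By \eqref{e:trace}, fewer than $2m=n-1$ eigenvalues of $R$ exceed $1/(2A)$. If $z$ is orthogonal to the corresponding eigenvectors, then $F''<0$. Counting also the condition that $\theta$ is fixed, we see that the Hessian is negative definite on a subspace of codimension at most $n-1$.

If the involution had no fixed point in $\mcU$, then Step 1 and Lemma~\ref{l:morse} would give an equivariant map $|X|\to S^{n-1}$. So $\mcU$ contains a pair $(\nu,\theta)$ with $\nu$ invariant under the involution.

\smallskip
\noindent\emph{Step 3: passing to the limit.}
For this $\nu$, the pairs $(J,J')$, $(J',J)$ and $(-J,-J')$ have the same law. The vertices $J$ and $J'$ lie in a common face with probability at least $1-2\kappa$, and (a) holds by \eqref{e:cov}. Since $I(U;W)\le I(U;J)$ and $I(U';W)\le I(U';J')$, every triple in $\mcK$ satisfies
\begin{equation}\label{e:approx}
I(U;U')\le\tau\big(\alpha I(U;J)+\alpha^{-1}I(U';J')\big)+\kappa.
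\end{equation}
Now let $\kappa\to0$ while $\mcK$ increases to a countable dense set of triples, and take a limit point of the laws of $(J,J')$. It is a weighting that satisfies (a). By continuity, it satisfies \eqref{e:approx} with $\kappa=0$ for all channels $K,K'$ and all $\alpha>0$. Taking the infimum over $\alpha$ gives (b).
\end{proof}

\section{Triangulations of Large Systole}\label{s:systole}

\subsection{Lower bounds}

We prove a statement about all symmetric complexes, which will also apply to graphs.

\begin{thm}\label{t:general}
Let $n\ge2$, and let $X$ be a symmetric complex on $N$ vertices with no equivariant map $|X|\to S^{n-1}$. If $s\ge4$ is even and $X$ has antipodal distance at least $s-1$, then
\[
\log N\ge\frac1{25}\,n^{1-1/\lambda(s)}.
\]
If $X$ has antipodal distance at least $4$, then $\log N=\Omega(\sqrt{n\log n})$.
\end{thm}

\begin{proof}
Write $L=\log N$, and take the weighting from Proposition~\ref{p:fast}, with $\tau=10L/n$. For $t,t'\ge0$, the Markov property shows that $J_0$ and $J_{t+t'+1}$ are obtained from $J_t$ and $J_{t+1}$ through two channels. So property (b) gives
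\begin{equation}\label{e:fast}
a_{t+t'+1}\le2\tau\sqrt{a_ta_{t'}}.
\end{equation}
Put $r=s/2-1$ and $\ell=\lambda(r+1)=\lambda(s)-1\ge1$. Comparing \eqref{e:fast} with Lemma~\ref{l:slow}, we obtain
\[
\left(\frac{\log2}{L}\right)^{1/\ell}\le\frac{20L}n,
\qquad\text{that is,}\qquad
L^{\ell+1}\ge\left(\frac n{20}\right)^{\ell}\log2.
\]
Hence $L\ge\frac1{20}\sqrt{\log2}\;n^{\ell/(\ell+1)}$, which proves the first statement.

Now suppose that the antipodal distance is at least $4$. For any vertex $v$, the sets $S=B(v,1)$ and $-S$ are disjoint and have no edge between them. Their indicator functions, evaluated at $J$ and $J'$, therefore have covariance $-q(S)^2$. Property (a) gives $q(S)^2\le\tau q(S)$, so $q(S)\le\tau$. By \eqref{e:ball} and \eqref{e:fast},
\[
\log\frac{n}{10L}\le a_1\le2\tau a_0\le\frac{20L^2}n.
\]
If $L\le n^{3/4}$ and $n$ is large, the left side is at least $\frac18\log n$, and the second statement follows. It is immediate if $L>n^{3/4}$ or if $n$ is bounded.
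\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
The double cover of a triangulation of $\RP^n$ is a symmetric complex $X$ with twice as many vertices, and $|X|$ is equivariantly homeomorphic to $S^n$. By the Borsuk--Ulam theorem, there is no equivariant map $|X|\to S^{n-1}$. A path from $v$ to $-v$ projects to a noncontractible closed path, so the antipodal distance of $X$ is at least the systole. The result follows from Theorem~\ref{t:general}.
\end{proof}

\subsection{Upper bounds}

We construct a centrally symmetric polytope by writing down its support function. Roughly speaking, each vertex of the polytope records a small set of coordinates of the vectors that it maximizes. We arrange that any $s-1$ of these sets have a coordinate in common, and that along a path this coordinate is too large to change sign.

Fix $n\ge2$ and $s\ge3$, and put
\[
d=s-1,\qquad k=\lceil(n+1)^{1/d}\rceil,\qquad\delta=\frac1{3d},\qquad\eps=\frac{\delta^2}{n+1}.
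\]
Take a rooted tree with $n+1$ leaves, all at depth $d$, in which every node has at most $k$ children. Index the coordinates of $\RR^{n+1}$ by the leaves. For a node $v$, let $\Lambda(v)$ be the set of leaves in the subtree rooted at $v$, and put $|x|_v=\max_{i\in\Lambda(v)}|x_i|$. We write $|x|$ for $\max_i|x_i|$. For each node $w$ and each internal node $v$, define
\[
\phi_w(x)=|x|_w+\eps\sum_{i\in\Lambda(w)}\ \sum_{j=0}^{3d-1}\max\{|x_i|,\,j\delta|x|\},
\qquad
\psi_v(x)=\max_{w\text{ a child of }v}\phi_w(x).
\]
The choice of $\eps$ ensures that
\begin{equation}\label{e:close}
|x|_w\le\phi_w(x)\le|x|_w+\delta|x|.
\end{equation}
Finally, put
\[
h(x)=|x|+\sum_{v\text{ internal}}\psi_v(x).
\]
The function $h$ is a piecewise linear norm. So there is a full-dimensional polytope $P=-P$ in $\RR^{n+1}$ with $h(x)=\max_{p\in P}\langle p,x\rangle$. We say that a vertex $p$ \emph{maximizes} $x$ if $\langle p,x\rangle=h(x)$.

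\begin{lemma}\label{l:count}
The polytope $P$ has at most $(2n+2)^{2k^{d-1}}(6d)^{dk^{d-1}}$ vertices.
\end{lemma}

\begin{proof}
For each vertex $p$, choose a vector $x$ that is maximized by no other vertex. Then $p$ is the only subgradient of $h$ at $x$. For each internal node $v$, choose a child $w(v)$ with $\phi_{w(v)}(x)=\psi_v(x)$, and let $Q=\bigcup_v\Lambda(w(v))$. Record the following data:
\begin{itemize}
\item a coordinate attaining $|x|$, with its sign;
\item for each internal node $v$, a coordinate in $\Lambda(w(v))$ attaining $|x|_{w(v)}$, with its sign;
\item for each $i\in Q$, the sign of $x_i$ and the largest $j\le3d-1$ with $|x_i|\ge j\delta|x|$.
\end{itemize}
Here a zero coordinate is given the sign $+$. The second item determines every $w(v)$, and hence $Q$. The data then select a maximizing term in every maximum and absolute value that contributes to $h(x)$. So they determine a subgradient of $h$ at $x$, which must be $p$.

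There are fewer than $2k^{d-1}$ internal nodes, so the first two items can be chosen in at most $(2n+2)^{2k^{d-1}}$ ways. At depth $b<d$ there are at most $k^b$ nodes $v$, and each has $|\Lambda(w(v))|\le k^{d-b-1}$. Hence $|Q|\le dk^{d-1}$. For each $i\in Q$, the third item can be chosen in at most $6d$ ways.
\end{proof}

\begin{lemma}\label{l:step}
Suppose that $|x|=|y|=1$ and that some vertex of $P$ maximizes both $x$ and $y$. Then every internal node $v$ has a child $w$ such that
\[
|x_i-y_i|\le\delta\ \text{ for all }i\in\Lambda(w),\qquad\text{and}\qquad|y|_w\ge|x|_v-2\delta.
\]
\end{lemma}

\begin{proof}
The function $h$ is affine on the segment $[x,y]$. If a sum of convex functions is affine on a segment, then so is each summand. Hence $|z|=1$ for all $z\in[x,y]$, and $\psi_v$ is affine on $[x,y]$.

Choose a child $w$ of $v$ with $\phi_w=\psi_v$ at the midpoint. On the segment, $\psi_v-\phi_w$ is concave and nonnegative, and it vanishes at the midpoint. So it vanishes on the whole segment, and $\phi_w$ is affine there. It follows that $z\mapsto\max\{|z_i|,j\delta\}$ is affine on $[x,y]$ for all $i\in\Lambda(w)$ and $0\le j<3d$. As $x_i,y_i\in[-1,1]$, no integer multiple of $\delta$ can lie strictly between them. Thus $|x_i-y_i|\le\delta$. Using \eqref{e:close}, we get
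\[
|y|_w\ge|x|_w-\delta\ge\phi_w(x)-2\delta=\psi_v(x)-2\delta\ge|x|_v-2\delta.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:nopath}
There is no sequence $p_0,\ldots,p_d$ of vertices of $P$, with repetitions allowed, such that $p_d=-p_0$ and every two consecutive terms lie in a common proper face.
\end{lemma}

\begin{proof}
Suppose that there is such a sequence. For $1\le b\le d$, choose $x^b$ with $|x^b|=1$ that is maximized by both $p_{b-1}$ and $p_b$. Put $x^0=-x^d$, which is maximized by $-p_d=p_0$. Then $p_{b-1}$ maximizes both $x^{b-1}$ and $x^b$, for each $1\le b\le d$.

Let $v_0$ be the root. Given $v_{b-1}$, let $v_b$ be the child obtained by applying Lemma~\ref{l:step} to $x^{b-1}$, $x^b$ and $v_{b-1}$. Then $v_d$ is a leaf $i$, and $i\in\Lambda(v_b)$ for every $b$. The first inequality of Lemma~\ref{l:step} gives
\[
2|x^d_i|=|x^d_i-x^0_i|\le d\delta=\tfrac13.
\]
The second gives $|x^b|_{v_b}\ge|x^{b-1}|_{v_{b-1}}-2\delta$ for every $b$, and so $|x^d_i|\ge1-2d\delta=\frac13$. This is a contradiction.
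\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Order the antipodal pairs of vertices of $P$. No proper face contains an antipodal pair, so this orders the vertices of each proper face, in a way that is compatible with subfaces and with the antipodal map. The corresponding pulling triangulations of the faces (see \cite[Section 4.3]{DRS}) fit together into a centrally symmetric triangulation $X$ of $\partial P\cong S^n$ with no new vertices.

By Lemma~\ref{l:nopath}, $X$ has antipodal distance at least $d+1=s$. Since $s\ge3$, its quotient by the antipodal map is a simplicial complex, and it triangulates $\RP^n$. A noncontractible closed edge path in the quotient lifts to a path from some vertex to its antipode. So the quotient has systole at least $s$. By Lemma~\ref{l:count},
\begin{equation}\label{e:explicit}
\log f(n,s)\le k^{d-1}\big(2\log(2n+2)+d\log(6d)\big).
\end{equation}
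As $k\le2(n+1)^{1/d}$, the right side is $O_s(n^{1-1/(s-1)}\log n)$.
\end{proof}

\section{Applications to Graphs of Large Odd Girth}\label{s:graphs}

We use the following version of the box complex, from Matou\v{s}ek and Ziegler \cite{MZ}.

\begin{defn}
For a graph $G$ with at least one edge, let $\mathsf B(G)$ be the symmetric complex whose vertices are the ordered pairs $(u,v)$ with $uv\in E(G)$. A set of such pairs is a face if each of its first entries is adjacent in $G$ to each of its second entries. The involution sends $(u,v)$ to $(v,u)$. We call $G$ \emph{topologically $t$-chromatic} if there is no equivariant map $|\mathsf B(G)|\to S^{t-3}$.
\end{defn}

Such a graph has chromatic number at least $t$ \cite{Lov,MZ}. Simonyi and Tardos \cite{ST} use the same term for a slightly stronger condition, which holds whenever there is an equivariant map $S^{t-2}\to|\mathsf B(G)|$. The graphs constructed below admit such a map, so Theorem~\ref{t:graphs} holds with either definition.

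\begin{proof}[Proof of Theorem~\ref{t:graphs}]
Put $n=t-2$ and $s=g-1$. For the lower bound, let $G$ be topologically $t$-chromatic with odd girth at least $g$. Consider a path $(u_0,v_0),\ldots,(u_b,v_b)=(v_0,u_0)$ in $\mathsf B(G)$. Then $u_0,v_1,u_2,v_3,\ldots$ is a walk of length $b$ in $G$. If $b$ is odd, it ends at $v_b=u_0$. If $b$ is even, it ends at $u_b=v_0$, and we close it with the edge $v_0u_0$. In both cases $G$ has a closed walk of odd length at most $b+1$, so $b\ge g-1$. Thus $\mathsf B(G)$ has antipodal distance at least $s$. It has at most $|V(G)|^2$ vertices, and both lower bounds follow from Theorem~\ref{t:general}.

For the upper bound, let $X$ be the triangulation of $S^n$ from the proof of Theorem~\ref{t:upper}. Define $G$ on the vertex set of $X$ by joining $u$ and $v$ whenever $u$ and $-v$ are equal or adjacent in $X$. A closed walk $u_0,u_1,\ldots,u_b=u_0$ of odd length in $G$ gives the sequence $u_0,-u_1,u_2,\ldots,-u_b=-u_0$, whose consecutive terms are equal or adjacent in $X$. So $b\ge s=g-1$, and $b\ge g$ by parity. Hence $G$ is a simple graph of odd girth at least $g$.

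The map $u\mapsto(u,-u)$ is an equivariant simplicial map from $X$ to $\mathsf B(G)$. By the Borsuk--Ulam theorem, $G$ is topologically $t$-chromatic. Lemma~\ref{l:count} gives the required bound on its order.
\end{proof}

\section{Concluding Remarks}\label{s:conclude}

Both bounds are informative when $s$ grows with $n$. If $s\le\log n/(2\log\log n)$, then \eqref{e:explicit} gives $\log f(n,s)=O(n/\log n)$. If $s\ge n^{\beta}$ for a fixed $\beta>0$, then Theorem~\ref{t:lower} shows that $f(n,s)$ is at least exponential in $n$. We do not know where between these ranges the growth becomes exponential.

For fixed $s$, our two exponents approach $1$ at different rates. We expect the construction to give the right one.

\begin{conj}
For every fixed $s\ge4$, we have $\log f(n,s)=n^{1-1/(s-1)+o(1)}$.
\end{conj}

The logarithmic dependence on $s$ in Theorem~\ref{t:lower} arises because \eqref{e:fast} gains one factor of $\tau$ each time the radius doubles. Suppose that Proposition~\ref{p:fast}(b) could be replaced by the inequality $I(U;J')=O(\tau I(U;J))$. Then every step of the walk would gain such a factor, and the lower bound would have exponent $1-1/\lceil s/2\rceil$. We have not been able to prove this. The first open case of the conjecture is $s=4$, where the exponent lies between $1/2$ and $2/3$. The same gap remains for triangle-free topologically $t$-chromatic graphs.

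\end{document}
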